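# Optimal concentration bounds for extremal variograms in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for learning extremal graphical models rest on a concentration bound for empirical extremal variograms due to Engelke, Lalancette and Volgushev. We prove that its sharper form holds without any density assumption, for every number of exceedances and for a wider range of deviations, and we add a bound in spectral norm. We then propose a rank-based multilevel estimator that is more accurate. Under the extended second order condition of the earlier work, it removes all logarithmic factors from the error bound. Under a standard second order condition and a tail condition, it improves the guaranteed rate by a power of the sample size. Lower bounds show that these rates are minimax optimal in sample size and dimension, apart from one logarithmic factor in a boundary case.

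## 1. Introduction

Floods and market crashes do the most damage when many variables are large at once. Few such events are observed, so models for the joint tail of a random vector $X=(X_1,\dots,X_d)$ need to be sparse. The extremal graphical models of Engelke and Hitz (2020) provide this sparsity through a graph. Most methods for learning the graph take as input an estimate of the extremal variograms $\Gamma^{(1)},\dots,\Gamma^{(d)}$ of Engelke and Volgushev (2022).

The usual estimate $\hat\Gamma^{(m)}$ uses the ranks of the $k$ observations, out of $n$, that are largest in coordinate $m$. Its accuracy is the subject of Theorem 1 of Engelke, Lalancette and Volgushev (2021), hereafter ELV. They assume an extended second order condition with exponent $\xi$, together with $n^\zeta\le k\le n/2$ and $\lambda\le\sqrt k/(\log n)^4$. They show that with probability at least $1-Md^3e^{-c\lambda^2}$,

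$$
\max_m\|\hat\Gamma^{(m)}-\Gamma^{(m)}\|_\infty\le C\Big\{\Big(\frac kn\Big)^\xi\log^2\frac nk+\frac{1+\lambda}{\sqrt k}\log^2\frac nk\Big\}. \tag{1.1}
$$

The second logarithmic factor can be dropped if the bivariate limit measures have suitably bounded densities.

Our first contribution concerns the same estimator. Theorem 1 drops that factor without any density assumption. It also removes the condition $k\ge n^\zeta$ and covers all $\lambda\le\sqrt k$. The proof needs no empirical process theory or strong approximation. It extends to the spectral norm (Theorem 2), which addresses a question left open in Remark 4 of ELV.

The factor $\log^2(n/k)$ in the bias of $\hat\Gamma^{(m)}$ cannot be removed (Proposition 1). Our second and main contribution is therefore a new estimator $\tilde\Gamma^{(m)}$, which combines several thresholds. Under the second order condition behind (1.1) alone, it satisfies

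$$
\max_m\|\tilde\Gamma^{(m)}-\Gamma^{(m)}\|_\infty\le C\Big\{\Big(\frac kn\Big)^\xi+\frac\lambda{\sqrt k}\Big\} \tag{1.2}
$$

with probability at least $1-d^3e^{-\lambda^2}$, for any $k<n$ and any prescribed $\lambda\in[1,\sqrt k]$. Under the standard second order condition and a tail condition, the gain over (1.1) is polynomial in $n$ (Theorem 3). Theorem 4 gives the corresponding lower bounds. They show that the optimal rate changes form when tail dependence becomes weak.

Section 2 recalls the definitions. Section 3 treats the empirical variogram, Section 4 treats the new estimator and its optimality, and Section 5 lists open questions. The proofs are in the Supplementary Material, whose numbering carries the prefix "S".

### 1.1. Related work on estimating extremal dependence

To our knowledge, ELV's theorem is the best available non-asymptotic result for extremal variograms. It is still the input to recent work such as Capel et al. (2026). Goix, Sabourin and Clémençon (2015) and Clémençon et al. (2023) prove concentration for other tail dependence summaries. Bücher et al. (2026) obtain non-asymptotic linearizations of empirical tail dependence functions on bounded sets. The variogram is a moment of an unbounded function, and these results do not cover it.

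Two recent papers modify the empirical variogram. Hentschel et al. (2026) condition on general half-spaces. Hu and Segers (2026) clip non-extreme components at a fixed level, correct for the clipping through the Hüsler–Reiss model, and prove asymptotic normality in fixed dimension. We also clip, but use no parametric model. The clipping is undone by a telescoping sum, a device taken from multilevel Monte Carlo (Giles, 2008).

Lower bounds under second order conditions go back to Hall and Welsh (1984) and, for bivariate tail dependence functions, to Drees and Huang (1998); see also Zhang et al. (2023). We follow the classical idea of perturbing a distribution only in its far tail. Our upper bounds use two other classical tools. One is conditioning on an order statistic (Kaufmann and Reiss, 1992). The other is the representation of Rényi (1953), which Boucheron and Thomas (2015) used to prove concentration of the Hill estimator.

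### Notation

Let $V=\{1,\dots,d\}$ with $d\ge3$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_{\rm op}$ is the spectral norm. The smallest and largest entries of a vector $u$ are $u_{\min}$ and $u_{\max}$, and operations on vectors act componentwise. For a random variable, $\|W\|_{L^y}=(\mathbb E|W|^y)^{1/y}$.

The constant $M$ is universal. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the parameters in Assumption 1 and on the number $b$ of Section 4.1. All of them may change from line to line. Numbered results of ELV refer to the latest version of that paper.

## 2. Background

### 2.1. Domains of attraction

Let $X$ have continuous marginal distribution functions $F_i$. Put $U_i=1-F_i(X_i)$ and $G_J(u)=\mathbb P(U_J\le u)$ for $J\subset V$. We assume throughout that $X$ is in the domain of attraction of a multivariate Pareto vector $Y$. In particular, the tail copulas

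$$
R_J(u)=\lim_{q\downarrow0}q^{-1}G_J(qu),\qquad u\in(0,\infty)^J,
$$

exist. Moreover, the law of $q/U$ given $U_m\le q$ converges to that of $Y^{(m)}=(Y\mid Y_m>1)$. The functions $G_J$ and $R_J$ are $1$-Lipschitz in each argument, and $R_J$ is homogeneous of order one.

### 2.2. Extremal variograms

The extremal variogram with root $m$ is the matrix

$$
\Gamma^{(m)}_{ij}=\operatorname{Var}\big(\log Y_i^{(m)}-\log Y_j^{(m)}\big),\qquad i,j\in V.
$$

If $Y$ is an extremal tree model, $\Gamma^{(m)}$ is additive along the paths of the tree. If $Y$ is Hüsler–Reiss, every $\Gamma^{(m)}$ equals the parameter matrix $\Gamma$ (Engelke and Volgushev, 2022). All our upper bounds are uniform in $m$, so they also hold for averages over the roots.

## 3. Concentration bounds for empirical variograms

### 3.1. The empirical extremal variogram

Let $X_1,\dots,X_n$ now denote independent copies of $X$. Let $r_{ti}$ be the rank of $X_{ti}$ among $X_{1i},\dots,X_{ni}$, where the largest value has rank one. For $1\le k<n$, the estimator of Engelke and Volgushev (2022) is

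$$
\hat\Gamma^{(m)}_{ij}=\widehat{\operatorname{Var}}\big(\log r_{ti}-\log r_{tj}:\ r_{tm}\le k\big).
$$

We normalize the empirical variance by $1/k$. Using $1/(k+1)$ would only change constants.

### 3.2. Concentration in maximum norm

The following condition covers both second order conditions considered by ELV.

**Assumption 1 (Second order and tail condition).** There are $\alpha,\tau,K>0$ and $\beta\in[0,1+\alpha]$ such that

$$
|G_J(u)-R_J(u)|\le K\,u_{\min}^{1+\alpha-\beta}\,u_{\max}^{\beta},\qquad |J|\in\{2,3\},\ u\in(0,1]^J, \tag{3.1}
$$

$$
1-R_{im}(x,1)\le Kx^{-\tau},\qquad i\ne m,\ x\ge1. \tag{3.2}
$$

Write $\mathcal P(\alpha,\beta,\tau,K)$ for the class of such distributions. It grows with $\beta$. Two cases are of main interest.

- **Case (E):** $\beta=0$ and $\alpha=\tau=\xi$. Up to the value of $K$, this is ELV's Assumption 1, the condition behind (1.1); see Section S4.1.
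- **Case (S):** $\beta=1+\alpha$. Here (3.1) is the standard condition $\sup_{u\le1}|q^{-1}G_J(qu)-R_J(u)|\le Kq^\alpha$. This case consists of ELV's Assumptions S1 and S2. Their Proposition S3 reduces it to case (E) with $\xi=\alpha\tau/(1+\alpha+\tau)$.

**Theorem 1.** *Let Assumption 1 hold in case (E). For all $1\le k<n$ and $1\le\lambda\le\sqrt k$, with probability at least $1-Md^3e^{-\lambda^2}$,*

$$
\max_{m\in V}\|\hat\Gamma^{(m)}-\Gamma^{(m)}\|_\infty\le C\Big\{\Big(\frac kn\Big)^\xi\log^2\frac{en}k+\frac\lambda{\sqrt k}+\frac{\lambda^2}k\min\Big(\lambda^2,\log\frac nk\Big)\Big\}.
$$

The third term is at most the second when $\lambda\le\sqrt k/\log(n/k)$. Theorem 1 thus contains both bounds of ELV. It extends the sharper one to limits without densities, such as those with discrete angular measures.

The logarithmic factor in the first term belongs to the estimator and not to the proof.

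**Proposition 1.** *Let $k/n\to0$ and $k(k/n)^\xi\to\infty$. There is a sequence of distributions in $\mathcal P(\xi,0,\xi,4^\xi)$ with $\Gamma^{(1)}=0$ for which*

$$
\mathbb P\big(\hat\Gamma^{(1)}_{12}\ge\tfrac1{20}(k/n)^\xi\log^2(n/k)\big)\to1.
$$

### 3.3. Concentration in spectral norm

Let $\Pi=I_d-\mathbf 1\mathbf 1^\top/d$ and $\Sigma^{(m)}=-\Pi\Gamma^{(m)}\Pi/2$, and define $\hat\Sigma^{(m)}$ from $\hat\Gamma^{(m)}$ in the same way. In the Hüsler–Reiss model, $\Sigma^{(m)}$ is the pseudo-inverse of the precision matrix.

**Theorem 2.** *In the setting of Theorem 1, let $\sigma=\max_m\|\Sigma^{(m)}\|_{\rm op}$ and $\omega=d\lambda^2(\lambda^2+\log k)^2/k$. With probability at least $1-Md^2e^{-\lambda^2}$,*

$$
\max_{m\in V}\|\hat\Sigma^{(m)}-\Sigma^{(m)}\|_{\rm op}\le C\Big\{d\Big(\frac kn\Big)^\xi\log^2\frac{en}k+\sqrt{\sigma\omega}+\omega\Big\}.
$$

**Remark 1.** Suppose that $\sigma$ is bounded, and ignore logarithms. The inequality $\|\cdot\|_{\rm op}\le d\|\cdot\|_\infty$ used in ELV's Remark 4 gives a stochastic error $d/\sqrt k$, and consistency for $n\gg d^{2+1/\xi}$. Theorem 2 gives $\sqrt{d/k}$ for $k\ge d$, and consistency for $n\gg d^{1+1/\xi}$.

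## 4. Rate optimal estimation of extremal variograms

### 4.1. A multilevel estimator

Fix $b>0$. For $\ell\ge0$, let $I_\ell=[-2\ell,b\ell]$ and let $\phi_\ell(s)$ be the point of $I_\ell$ nearest to $s$. For $i,j\in V$, $a\in\{1,2\}$, $\ell\ge1$ and $z\in\mathbb R^d$, put

$$
g_{\ell,a}(z)=\{\phi_\ell(z_i)-\phi_\ell(z_j)\}^a-\{\phi_{\ell-1}(z_i)-\phi_{\ell-1}(z_j)\}^a .
$$

Then $(z_i-z_j)^a=\sum_{\ell\ge1}g_{\ell,a}(z)$, and $g_{\ell,a}(z)=0$ whenever $z_i,z_j\in I_{\ell-1}$.

Take $z=-\log Y^{(m)}$. For large $\ell$, the $\ell$th term involves components far from the threshold, where the limit is a poor approximation. It is also rarely nonzero, so it has small variance. We can therefore afford to estimate it at a higher threshold.

Given integers $1\le k<n$ and $L\ge1$, let $k_\ell=\lceil ke^{1-\ell}\rceil$ and $r_t=(r_{t1},\dots,r_{td})$. The *multilevel variogram* is

$$
\tilde\Gamma^{(m)}_{ij}=\tilde\mu_2-\tilde\mu_1^2,\qquad
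\tilde\mu_a=\sum_{\ell=1}^L\frac1{k_\ell}\sum_{t:\,r_{tm}\le k_\ell}g_{\ell,a}\Big(\log\frac{r_t}{k_\ell}\Big). \tag{4.1}
$$

Once the ranks are known, each entry costs $O(k+L)$ operations.

### 4.2. Concentration of multilevel variograms

**Theorem 3.** *Let Assumption 1 hold and write $\mathcal E=\max_m\|\tilde\Gamma^{(m)}-\Gamma^{(m)}\|_\infty$.*

*(i) Suppose that $\beta<\alpha\tau$, and fix $b$ with $\tau b>1$ and $\beta b<\alpha$. Let $1\le k<n$ and $1\le\lambda\le\sqrt k$. Let $L$ be the smallest positive integer with $Le^L\ge\sqrt k/\lambda$. Then*

$$
\mathbb P\Big(\mathcal E>C\Big\{\Big(\frac kn\Big)^\alpha+\frac\lambda{\sqrt k}\Big\}\Big)\le d^3e^{-\lambda^2}.
$$

*(ii) Suppose that $\beta\ge\alpha\tau$ and $1\le\lambda^2\le cn$. Put*

$$
\rho=\frac{\alpha}{1+\alpha+\beta/\tau},\quad \varepsilon=\Big(\frac{\lambda^2}n\Big)^\rho,\quad b=\frac12\Big(\frac\alpha\beta+\frac1\tau\Big),\quad L=\Big\lceil\frac{\log(1/\varepsilon)}{\tau b}\Big\rceil,\quad k=\Big\lceil\frac{\lambda^2e^L}\varepsilon\Big\rceil .
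$$

*With probability at least $1-d^3e^{-\lambda^2}$, we have $\mathcal E\le C\varepsilon\log(1/\varepsilon)$ if $\beta>\alpha\tau$, and $\mathcal E\le C\varepsilon\log^2(1/\varepsilon)$ if $\beta=\alpha\tau$.*

In case (E), part (i) applies with any $b>1/\xi$ and gives (1.2). In case (S), it applies when $\tau>1+1/\alpha$, and the bias exponent is then the full $\alpha$ in place of $\alpha\tau/(1+\alpha+\tau)$.

### 4.3. Optimality results

From now on, let

$$
\eta=\frac{\log d}n,\qquad\rho_*=\frac{\alpha\tau}{(1+\alpha)(1+\tau)}.
$$

Thus $\rho_*$ is the value of $\rho$ in case (S). The *error* of an estimator of $(\Gamma^{(m)})_{m\in V}$ is its largest absolute error over all $i,j,m$.

**Theorem 4.** *For $\alpha,\tau>0$ there are $K_0,c>0$, depending only on $\alpha$ and $\tau$, such that the following holds whenever $\eta\le1$.*

*(i) For every estimator there is a distribution in $\mathcal P(\alpha,0,\tau,K_0)$ under which the error is at least $c\eta^{\alpha/(2\alpha+1)}$ with probability greater than $1/4$. Its limit can be taken to be Hüsler–Reiss with $\Gamma_{ij}\in[2,3]$ for $i\ne j$.*

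*(ii) For every estimator there is a distribution in $\mathcal P(\alpha,1+\alpha,\tau,K_0)$ under which the error is at least $c\eta^{\rho_*}\log(1/\eta)$ with probability greater than $1/4$.*

Define the *minimax rate* of a class as the infimum of all $s$ for which some estimator has $\mathbb P(\text{error}>s)\le1/4$ throughout the class. Apply Theorem 3 with $\lambda^2=5\log d$, taking $k=\lceil5n\eta^{1/(2\alpha+1)}\rceil$ in part (i). Together with Theorem 4, this gives the following.

**Corollary 1.** *For $K\ge K_0$ and $\eta\le c$, the minimax rate of $\mathcal P(\alpha,\beta,\tau,K)$ is given, up to constants, by the middle column below. The upper bounds are attained by (4.1).*

| Case | Minimax rate | Rate from ELV |
|---|---|---|
| (E) | $\eta^{\xi/(2\xi+1)}$ | $\eta^{\xi/(2\xi+1)}\log^2n$ |
| (S), $\tau>1+1/\alpha$ | $\eta^{\alpha/(2\alpha+1)}$ | $\eta^{\rho_*/(1+\rho_*)}\log^2n$ |
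| (S), $\tau<1+1/\alpha$ | $\eta^{\rho_*}\log(1/\eta)$ | $\eta^{\rho_*/(1+\rho_*)}\log^2n$ |
| (S), $\tau=1+1/\alpha$ | between $\eta^{\rho_*}\log(1/\eta)$ and $\eta^{\rho_*}\log^2(1/\eta)$ | $\eta^{\rho_*/(1+\rho_*)}\log^2n$ |

The last column optimizes (1.1) over $k$ when $\log d=O(n^\gamma)$ for some $\gamma<1$. ELV's density assumption lowers its factor $\log^2n$ to $(\log n)^{2/(2\xi+1)}$. As an example, take case (S) with $\alpha=1$. The exponent of $\eta$ then improves from $3/11$ to $1/3$ when $\tau=3$, and from $1/5$ to $1/4$ when $\tau=1$.

**Remark 2 (Structure learning).** Suppose that $Y$ is an extremal tree model, and let $\gamma_{\min}$ be the smallest value of $\Gamma^{(m)}$ on an edge. By additivity, the value at a non-edge exceeds the value at each edge of its path by at least $\gamma_{\min}$. The minimum spanning tree of $\tilde\Gamma^{(m)}$ is therefore correct once $\mathcal E<\gamma_{\min}/2$. For $\beta<\alpha\tau$ and $\eta\le c$, this has probability at least $1-d^{-2}$ as soon as $\gamma_{\min}\ge C\eta^{\alpha/(2\alpha+1)}$.

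Some algorithms need a conditionally negative semi-definite input. A nearest such matrix to $\tilde\Gamma^{(m)}$ in $\|\cdot\|_\infty$, with zero diagonal, has error at most $2\mathcal E$. It can be used in the deterministic recovery guarantees of ELV's Theorems 2 and 3.

## 5. Extensions and future work

Corollary 1 leaves a gap of one logarithm in case (S) when $\tau=1+1/\alpha$. We have not determined the exact rate there.

As in ELV, the best tuning depends on unknown second order parameters. A data-driven choice of $k$ and $b$, and a numerical comparison with the empirical variogram, remain to be developed.

Theorem 2 concerns the doubly centred matrices $\Sigma^{(m)}$, and we do not claim that it is optimal. Its bias term still uses the factor $d$, since Assumption 1 controls only three coordinates at a time.

---

# SUPPLEMENTARY MATERIAL

Section S1 proves Theorems 1 and 2. Sections S2 and S3 prove Theorems 3 and 4. Section S4 relates Assumption 1 to earlier conditions, states the two Bernstein inequalities that we use, and proves Proposition 1.

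## S1. Proofs of the results on empirical variograms

### S1.1. Preliminaries and additional notation

Fix $m\in V$ and $1\le k<n$. Let $U_{ti}=1-F_i(X_{ti})$, with order statistics $U_{(1)i}<\dots<U_{(n)i}$, so that $U_{ti}=U_{(r_{ti})i}$ almost surely. Put

$$
S=\{t:r_{tm}\le k\},\qquad Q=U_{(k+1)m},\qquad \hat Z_{ti}=\log\frac{r_{ti}}k,\qquad Z_{ti}=\log\frac{U_{ti}}Q .
$$

For $q\in(0,1]$, let $\mathbb P_q$ be the law of $Z=\log(U/q)$ given $U_m\le q$. Let $\mathbb P_0$ be the law of $Z=-\log Y^{(m)}$, which is finite by (3.2).

**Lemma S1.** *Given $(S,Q)$, the vectors $Z_t$, $t\in S$, are independent with law $\mathbb P_Q$.*

*Proof.* Fix a set $S_0$ of size $k$ and let $Q_0=\min_{t\notin S_0}U_{tm}$. Then $Q_0$ is independent of $(U_t)_{t\in S_0}$. The event $\{S=S_0\}$ equals $\bigcap_{t\in S_0}\{U_{tm}<Q_0\}$, and $Q=Q_0$ on it. Given $Q_0$, this is a product event, and the claim follows. ∎

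Define

$$
\Delta_i(r)=\max_{r\le s\le n}\Big|\log\frac{nU_{(s)i}}s\Big|,\qquad\delta=\Big|\log\frac{nQ}k\Big|.
$$

The function $\Delta_i$ is nonincreasing, and

$$
|\hat Z_{ti}-Z_{ti}|\le\Delta_i(r_{ti})+\delta. \tag{S1}
$$

The ranks within a coordinate are distinct. Hence every nonincreasing function $w$ satisfies

$$
\sum_{t\in S}w(r_{ti})\le\sum_{r=1}^kw(r), \tag{S2}
$$

whatever the dependence between coordinates $i$ and $m$. This is the reason no density assumption is needed.

**Lemma S2.** *For integers $p\ge1$ and $1\le r\le n$, we have $\|\Delta_i(r)\|_{L^{2p}}\lesssim\sqrt{p/r}+p/r$. If $p\le k$, then $\|\delta\|_{L^{2p}}\lesssim\sqrt{p/k}$. The constants are universal.*

*Proof.* By Rényi's representation, $(-\log U_{(s)i})_{s\le n}$ has the law of $(\sum_{l=s}^nE_l/l)_{s\le n}$, where the $E_l$ are independent standard exponentials. Since $0\le\sum_{l=s}^n1/l-\log(n/s)\le1/s$,

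$$
\Delta_i(r)\le\frac1r+\max_{s\ge r}|N_s|,\qquad N_s=\sum_{l=s}^n\frac{E_l-1}l .
$$

We have $\mathbb Ee^{y(E_l-1)}\le e^{y^2}$ for $|y|\le1/2$. With $\vartheta=\min(\sqrt{pr},r)/2$, this gives $\mathbb Ee^{\vartheta|N_r|}\le2e^{2\vartheta^2/r}\le2e^{p/2}$. The inequality $|y|^{2p}\le(2p/\vartheta)^{2p}e^{\vartheta|y|}$ then yields $\|N_r\|_{L^{2p}}\lesssim p/\vartheta$.

The sequence $N_n,N_{n-1},\dots,N_r$ is a martingale, so Doob's inequality proves the first claim. The second follows from $\delta\le\Delta_m(k)+1/k$. ∎

For a given integer $p\ge1$, "with high probability" (w.h.p.) means with probability at least $1-Me^{-p}$. By Markov's inequality,

$$
\mathbb P(|W|>e\|W\|_{L^y})\le e^{-y},\qquad y\ge1. \tag{S3}
$$

So there is a universal $c_1$ such that, for $p\le k$, the event $\{\Delta_i(p)\le c_1\}$ and the event

$$
\Omega=\{\delta\le c_1\sqrt{p/k}\}
$$

hold w.h.p. The event $\Omega$ is determined by $Q$, and $Q\asymp k/n$ on it.

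Fix $i,j\in V$ and let $h_s(z)=\mathbf 1\{z_j\le s\}-\mathbf 1\{z_i\le s\}$. Then

$$
\int_{\mathbb R}h_s(z)\,ds=z_i-z_j,\qquad\int_{I_\ell}h_s(z)\,ds=\phi_\ell(z_i)-\phi_\ell(z_j). \tag{S4}
$$

**Lemma S3.** *Let Assumption 1 hold and $q\in[0,1]$.*

*(a) If $w\ge\max(s,s',0)$, then $|\mathbb E_qh_s-\mathbb E_0h_s|+|\mathbb E_qh_sh_{s'}-\mathbb E_0h_sh_{s'}|\lesssim q^\alpha e^{\beta w}$.*

*(b) For $s\ge0$, $\mathbb P_q(Z_i\le-s)\le e^{-s}$ and $\mathbb P_q(Z_i>s)\lesssim e^{-\tau s}+q^\alpha e^{\beta s}$.*

*(c) In case (E), $\mathbb P_q(|Z_i|\ge s)\le Ce^{-cs}$. For $q>0$ we also have*

$$
|\operatorname{Var}_q(Z_i-Z_j)-\Gamma^{(m)}_{ij}|\lesssim q^\xi\log^2(e/q).
$$

*Proof.* Let $q>0$. For any $i,j$, possibly equal to each other or to $m$, we claim that

$$
|\mathbb P_q(Z_i\le s,Z_j\le s')-\mathbb P_0(Z_i\le s,Z_j\le s')|\le3Kq^\alpha e^{\beta w}. \tag{S5}
$$

First let $s,s'\le\log(1/q)$. The left side equals $q^{-1}|G_J(u)-R_J(u)|$ for $J=\{i,j,m\}$ and some $u\in(0,1]^J$ with $u_{\min}\le q$ and $u_{\max}\le qe^w$. It vanishes if $|J|=1$, and otherwise (3.1) bounds it by $Kq^\alpha e^{\beta w}$.

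Since $Z_i\le\log(1/q)$ under $\mathbb P_q$, this case also gives $\mathbb P_0(Z_i>\log(1/q))\le Kq^{\alpha-\beta}$. If $s$ or $s'$ exceeds $\log(1/q)$, replace it by $\log(1/q)$. The first probability in (S5) is unchanged. The second changes by at most $2Kq^{\alpha-\beta}\le2Kq^\alpha e^{\beta w}$. This proves (S5), and (a) follows by expanding $h_s$ and $h_sh_{s'}$.

The first bound in (b) holds because $U_i$ is uniform, and it passes to the limit $q=0$. The second follows from (3.2) and (S5).

In case (E), $\mathbb P_q(Z_i>s)$ vanishes unless $q\le e^{-s}$, so (b) gives the tail bound in (c). It follows that $\mathbb E_q|h_s|\lesssim e^{-c|s|}$. By (S4) and (a), the second moments of $Z_i-Z_j$ under $\mathbb P_q$ and $\mathbb P_0$ differ by at most a constant times

$$
\iint\min\{q^\xi,e^{-c\max(|s|,|s'|)}\}\,ds\,ds'\lesssim q^\xi\log^2(e/q).
$$

The first moments are bounded, and in the same way they differ by at most $Cq^\xi\log(e/q)$. ∎

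### S1.2. Proof of Theorem 1

Let $p=\lceil\lambda^2\rceil\le k$. By a union bound, it suffices to prove the inequality w.h.p. for fixed $i,j,m$. Write $z^\circ=\max\{z,\log(p/k)\}$, and put $D=Z_i^\circ-Z_j^\circ$ and $D_t=Z^\circ_{ti}-Z^\circ_{tj}$. For a vector $(y_t)_{t\in S}$, let $|y|_a=(k^{-1}\sum_{t\in S}|y_t|^a)^{1/a}$.

**The bias term.** Lemma S3(b) gives

$$
\mathbb E_q(Z_i^\circ-Z_i)^2\le\frac pk\int_0^\infty2se^{-s}\,ds=\frac{2p}k .
$$

The standard deviations of $D$ and $Z_i-Z_j$ therefore differ by at most $C\sqrt{p/k}$, and both are bounded. By Lemma S3(c), on $\Omega$,

$$
|\operatorname{Var}_QD-\Gamma^{(m)}_{ij}|\lesssim(k/n)^\xi\log^2(en/k)+\sqrt{p/k}. \tag{S6}
$$

**The sampling error.** Condition on $(S,Q)$ and work on $\Omega$. Since $|z^\circ|\le|z|$, we have $\mathbb P_Q(|D|>s)\le Ce^{-cs}$. Also $|D|\le\log(k/p)+\log(1/Q)\le\log(n/p)+c_1$. Hence

$$
B=C\min\{\log(en/p),\ p+\log k\}
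$$

satisfies $\mathbb P_Q(|D|>B)\le e^{-p}/k$ for a large enough constant $C$.

Let $D'=D\mathbf 1\{|D|\le B\}$. W.h.p., $D_t=D'_t$ for all $t\in S$. By the Cauchy–Schwarz inequality, the first three moments of $D$ and $D'$ differ by at most $Ck^{-1/2}$. For $a\in\{1,2,3\}$ and integers $\nu\ge2$,

$$
\mathbb E_Q|D'|^{a\nu}\le B^{(a-1)(\nu-2)}\,\mathbb E_Q|D|^{\nu+2a-2}\le C\,\nu!\,(CB^{a-1})^{\nu-2}.
$$

We may thus apply Bernstein's inequality (S13) to $D'$, $(D')^2$ and $|D'|^3$, using Lemma S1. W.h.p.,

$$
|\widehat{\operatorname{Var}}(D_t)-\operatorname{Var}_QD|\lesssim\sqrt{\frac pk}+\frac{Bp}k,\qquad
|D|_3\lesssim1+\Big(\frac{B^2p}k\Big)^{1/3}\lesssim1+B\sqrt{\frac pk}. \tag{S7}
$$

**The error from ranks.** We claim that $|\hat Z_{ti}-Z^\circ_{ti}|\le w_i(r_{ti})$, where

$$
w_i(r)=\log_+(p/r)+\Delta_i(r\vee p)+\delta .
$$

If $r_{ti}\ge p$, then $\hat Z_{ti}=\hat Z_{ti}^\circ$, and the claim follows from (S1) because $z\mapsto z^\circ$ is $1$-Lipschitz. If $r_{ti}<p$, then $U_{ti}\le U_{(p)i}$, so $0\le Z^\circ_{ti}-\log(p/k)\le\Delta_i(p)+\delta$. Since $\log(p/k)-\hat Z_{ti}=\log(p/r_{ti})$, the claim follows again.

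Let $e_t=\hat Z_{ti}-\hat Z_{tj}-D_t$. The function $w_i$ is nonincreasing. By (S2), Minkowski's inequality and Lemma S2, for $a\in\{3/2,2\}$,

$$
\big\|\,|e|_a\big\|_{L^{2p}}^a\lesssim\frac1k\sum_{r=1}^k\Big\{\log_+\frac pr+\sqrt{\frac p{r\vee p}}\Big\}^a\lesssim
\begin{cases}(p/k)^{3/4},&a=3/2,\\ (p/k)\log(ek/p),&a=2.\end{cases}
$$

Note that $(p/k)\log(ek/p)\lesssim\sqrt{p/k}$. By (S3), w.h.p. both $|e|_{3/2}$ and $|e|_2^2$ are at most $C\sqrt{p/k}$. Now $\hat\Gamma^{(m)}_{ij}=\widehat{\operatorname{Var}}(D_t+e_t)$, so Hölder's inequality and (S7) give

$$
|\hat\Gamma^{(m)}_{ij}-\widehat{\operatorname{Var}}(D_t)|\le4|D|_3|e|_{3/2}+|e|_2^2\lesssim\sqrt{p/k}+Bp/k. \tag{S8}
$$

Finally, $B\lesssim\log(ek/p)+\min\{p,\log(n/k)\}$. Adding (S6), (S7) and (S8) proves the theorem. ∎

### S1.3. Proof of Theorem 2

Fix $m$, let $p=\lceil\lambda^2\rceil$, and write $|\cdot|$ for the Euclidean norm. Put $\chi=d(k/n)^\xi\log^2(en/k)$. Let $\Sigma_q$ be the covariance matrix of $\Pi Z$ under $\mathbb P_q$. It equals $-\Pi\Gamma_q\Pi/2$, where $(\Gamma_q)_{ij}=\operatorname{Var}_q(Z_i-Z_j)$. By Lemma S3(c), $\|\Sigma_Q-\Sigma^{(m)}\|_{\rm op}\lesssim\chi$ on $\Omega$.

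Condition on $(S,Q)$ and let $\zeta_t=\Pi(Z_t-\mathbb E_QZ)$. By Minkowski's inequality and Lemma S3(c), $\|\,|\zeta_t|\,\|_{L^\nu}\lesssim\nu\sqrt d$ for $\nu\ge2$. Hence $\mathbb P_Q(|\zeta_t|>B\sqrt d)\le e^{-p}/k^2$ for $B=C(p+\log k)$.

Let $\zeta_t'=\zeta_t\mathbf 1\{|\zeta_t|\le B\sqrt d\}$. W.h.p., $\zeta_t'=\zeta_t$ for all $t\in S$. The Cauchy–Schwarz inequality gives $\|\mathbb E_Q\zeta_t'\zeta_t'^\top-\Sigma_Q\|_{\rm op}\lesssim d/k$. Apply (S14) to the centred matrices $\zeta_t'\zeta_t'^\top$, with $H=B^2d$ and $v=kB^2d\|\Sigma_Q\|_{\rm op}$. Apply also (S13) to each coordinate of $Z_t$, which gives $|k^{-1}\sum_{t\in S}\zeta_t|^2\lesssim dp/k$. With probability at least $1-Mde^{-p}$, the empirical covariance matrix $\bar\Sigma$ of $(\Pi Z_t)_{t\in S}$ then satisfies

$$
\|\bar\Sigma-\Sigma^{(m)}\|_{\rm op}\lesssim\chi+\sqrt{(\sigma+\chi)\omega}+\omega\lesssim\chi+\sqrt{\sigma\omega}+\omega .
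$$

Next, (S1), (S2) and Lemma S2 give

$$
\Big\|\frac1k\sum_{t\in S}|\hat Z_t-Z_t|^2\Big\|_{L^p}\lesssim\frac dk\sum_{r=1}^k\Big(\frac pr+\frac{p^2}{r^2}\Big)\lesssim\omega .
$$

The matrix $\hat\Sigma^{(m)}$ is the empirical covariance of $(\Pi\hat Z_t)_{t\in S}$. So w.h.p., for all unit vectors $y$, the square roots of $y^\top\hat\Sigma^{(m)}y$ and $y^\top\bar\Sigma y$ differ by at most $C\sqrt\omega$. Therefore

$$
\|\hat\Sigma^{(m)}-\bar\Sigma\|_{\rm op}\lesssim\sqrt{\|\bar\Sigma\|_{\rm op}\,\omega}+\omega\lesssim\chi+\sqrt{\sigma\omega}+\omega .
$$

A union bound over $m$ completes the proof. ∎

## S2. Proof of Theorem 3

Fix $i,j,m$ and $a\in\{1,2\}$, and put $\theta=\min(2,\tau b)$. We have $|\phi_\ell-\phi_{\ell-1}|\le\max(2,b)$ and $|\phi_\ell|\lesssim\ell$. Therefore

$$
|g_{\ell,a}(z)|\lesssim\ell\,\mathbf 1\{(z_i,z_j)\notin I_{\ell-1}^2\},\qquad
|g_{\ell,a}(z)-g_{\ell,a}(z')|\lesssim\ell\,(|z_i-z_i'|+|z_j-z_j'|). \tag{S9}
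$$

### S2.1. The error at a single level

**Lemma S4.** *For $1\le k<n$, $\ell\ge1$ and real $y\ge1$,*

$$
\Big\|\frac1k\sum_{t\in S}g_{\ell,a}(\hat Z_t)-\mathbb E_0g_{\ell,a}\Big\|_{L^y}\lesssim f(y):=\ell\Big\{\Big(\frac kn\Big)^\alpha e^{\beta b\ell}+\sqrt{\frac{ye^{-\theta\ell}}k}+\frac yk\Big\}.
$$

*Proof.* Write $g=g_{\ell,a}$, $\kappa=(k/n)^\alpha e^{\beta b\ell}$ and $\pi=e^{-\theta\ell}$. Let $T$ be the variable inside the norm.

It suffices to show that $|T|\le Cf(p)$ w.h.p. for each integer $p\ge1$. Indeed, let $P$ be the smallest integer $p\ge1$ with $|T|\le Cf(p)$. Then $\mathbb P(P>p)\le Me^{-p}$, so $\|P\|_{L^y}\lesssim y$, and $|T|\le Cf(y)(1+P/y)$.

For $p>k$ the bound follows from $|g|\lesssim\ell$. Let $p\le k$, and work on $\Omega$.

*The bias term.* By (S4), $g$ is either the integral of $h_s$ over $I_\ell\setminus I_{\ell-1}$ or the integral of $h_sh_{s'}$ over $I_\ell^2\setminus I_{\ell-1}^2$. Both sets have measure at most $C\ell$. Lemma S3(a) with $w=b\ell$ gives $|\mathbb E_Qg-\mathbb E_0g|\lesssim\ell\kappa$.

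*The sampling error.* Let $A$ be the set of $z$ for which $z_i$ or $z_j$ lies outside the possibly empty interval

$$
[-2(\ell-1)+2c_1,\ b(\ell-1)-2c_1].
$$

Then $\mathbb P_Q(A)\lesssim\pi+\kappa$. If the interval contains $0$, this is Lemma S3(b). Otherwise $\ell\lesssim1$ and the bound is trivial.

By (S9), $|g|\lesssim\ell\mathbf 1_A$. Apply Lemma S1 and (S13) to $g$ and to $\mathbf 1_A$. W.h.p.,

$$
\Big|\frac1k\sum_{t\in S}g(Z_t)-\mathbb E_Qg\Big|\lesssim\ell\Big\{\sqrt{\frac{(\pi+\kappa)p}k}+\frac pk\Big\},
$$

and at most $N=\min\{k,\lceil Ck(\pi+\kappa)+Cp\rceil\}$ indices $t\in S$ have $Z_t\in A$.

*The error from ranks.* W.h.p., $\Delta_i(p)$ and $\Delta_j(p)$ are at most $c_1$. Split $S$ into three parts.

- At most $2p$ indices have $\min(r_{ti},r_{tj})<p$. For each of them, $|g(\hat Z_t)-g(Z_t)|\lesssim\ell$.
- If both ranks are at least $p$ and $Z_t\notin A$, then (S1) shows that coordinates $i$ and $j$ of both $Z_t$ and $\hat Z_t$ lie in $I_{\ell-1}$. Hence $g(\hat Z_t)=g(Z_t)=0$.
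- At most $N$ indices remain. Among them, the $r$th smallest rank in coordinate $i$ is at least $r\vee p$, and likewise in coordinate $j$.

By (S1) and (S9),

$$
\sum_{t\in S}|g(\hat Z_t)-g(Z_t)|\lesssim\ell\Big[p+N\delta+\sum_{r=1}^N\{\Delta_i(r\vee p)+\Delta_j(r\vee p)\}\Big].
$$

The number $N$ is deterministic. By Lemma S2, the last sum has $L^{2p}$ norm at most $C\sum_{r\le N}\sqrt{p/r}\lesssim\sqrt{pN}$. Also $N\delta\lesssim\sqrt{pN}$ on $\Omega$, because $N\le k$. By (S3), the right side is w.h.p. at most $C\ell\{p+\sqrt{pk(\pi+\kappa)}\}$.

Divide by $k$, add the three errors, and use $\sqrt{\kappa p/k}\le\kappa+p/k$. ∎

### S2.2. Summation over the levels

By (S9) and Lemma S3(b), $\mathbb E_0|g_{\ell,a}|\lesssim\ell e^{-\theta\ell}$. So $\mu_a=\mathbb E_0(Z_i-Z_j)^a=\sum_{\ell\ge1}\mathbb E_0g_{\ell,a}$ is bounded, and the terms with $\ell>L$ contribute at most $CLe^{-\theta L}$. Apply Lemma S4 with $k_\ell$ in place of $k$ and $y=\lambda^2$. The triangle inequality gives $\|\tilde\mu_a-\mu_a\|_{L^{\lambda^2}}\lesssim\mathcal B$, where

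$$
\mathcal B=\sum_{\ell=1}^L\ell\Big\{\Big(\frac{k_\ell}n\Big)^\alpha e^{\beta b\ell}+\lambda\sqrt{\frac{e^{-\theta\ell}}{k_\ell}}+\frac{\lambda^2}{k_\ell}\Big\}+Le^{-\theta L}.
$$

There are fewer than $d^3$ choices of $(\{i,j\},m,a)$ with $i\ne j$. Since $\Gamma^{(m)}_{ij}=\mu_2-\mu_1^2$, (S3) shows that $\mathcal E\lesssim\mathcal B+\mathcal B^2$ with probability at least $1-d^3e^{-\lambda^2}$.

In both parts of the theorem, $e^{L-1}\le k$, so $k_\ell\asymp ke^{-\ell}$ for $\ell\le L$. The three terms in braces are then of order

$$
(k/n)^\alpha e^{(\beta b-\alpha)\ell},\qquad\frac\lambda{\sqrt k}e^{(1-\theta)\ell/2},\qquad\frac{\lambda^2}ke^\ell. \tag{S10}
$$

*Part (i).* Here $\beta b<\alpha$ and $\theta>1$, so the first two terms are summable against $\ell$. The definition of $L$ gives $Le^L\asymp\sqrt k/\lambda$. The third term thus contributes at most $CLe^L\lambda^2/k\lesssim\lambda/\sqrt k$. Finally, $Le^{-\theta L}\lesssim(Le^L)^{-1}\le\lambda/\sqrt k$. Hence $\mathcal B\lesssim(k/n)^\alpha+\lambda/\sqrt k\le2$, which proves the claim.

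*Part (ii).* Here $\alpha/\beta\le b\le1/\tau$, so $\theta=\tau b\le1$ and $e^{-\theta L}\asymp\varepsilon$. We have $1/\rho=1+1/\alpha+\beta/(\alpha\tau)$ and $1/\theta\le\beta/(\alpha\tau)$. Therefore

$$
k/n\asymp\varepsilon^{1/\rho-1-1/\theta}\le\varepsilon^{1/\alpha},
$$

and $k<n$ if $c$ is small enough.

Next, $k_L\asymp\lambda^2/\varepsilon$, so $(k_L/n)^\alpha\asymp\varepsilon^{1+\beta/\tau}$. Also $e^{\beta bL}\asymp\varepsilon^{-\beta/\tau}$. At $\ell=L$, all three terms in (S10) are thus of order $\varepsilon$. If $\beta>\alpha\tau$, they increase geometrically in $\ell$, and $\mathcal B\lesssim L\varepsilon$. If $\beta=\alpha\tau$, they are nondecreasing, and $\mathcal B\lesssim L^2\varepsilon$. In both cases $L\asymp\log(1/\varepsilon)$ and $\mathcal B\lesssim1$, which completes the proof. ∎

## S3. Proof of Theorem 4

### S3.1. A family of alternatives

Let $u_0\in(0,1)$. Let $\nu_0,\nu_1$ be probability measures on $(0,\infty)$, each of which gives mass at least $1/2$ to $(0,1]$ and integrates $a\mapsto1/a$.

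For $l\in V$, define a law $P_l$ as follows. Let $T$ be uniform on $(0,1)$. Given $T$, let $A_1,\dots,A_d$ be independent with law $\nu_0$, except that $A_l$ has law $\nu_1$ when $T\le u_0$. Set $X_i=-TA_i$. Let $P_0$ be the same construction without the exception.

Put $H_J(v)=P_l(TA_J\le v)$. The margins $H_i$ are continuous, and

$$
G_J\big((H_i(v_i))_{i\in J}\big)=H_J(v),\qquad H_i(v)\ge\tfrac12\min(v,1). \tag{S11}
$$

Let $A^*$ have independent components, with $A_l^*\sim\nu_1$ and $A_i^*\sim\nu_0$ for $i\ne l$. Put $\gamma_i=\mathbb E(1/A_i^*)$ and $B_i=1/(\gamma_iA_i^*)$. By dominated convergence, as $q\downarrow0$,

$$
q^{-1}H_J(qv)=\int_0^{1/q}P_l(tA_J\le v\mid T=qt)\,dt\ \longrightarrow\ H_J^*(v):=\int_0^\infty\mathbb P(tA_J^*\le v)\,dt .
$$

The limit equals $\mathbb E\min_{i\in J}v_i/A_i^*$. By (S11) and the Lipschitz property of $G_J$, all tail copulas exist, so $X$ is in a domain of attraction. They satisfy

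$$
R_J(u)=\mathbb E\min_{i\in J}u_iB_i,\qquad R_J(\gamma v)=H_J^*(v),\qquad1-R_{im}(x,1)=\mathbb E(B_m-xB_i)_+ . \tag{S12}
$$

Consequently $Y^{(m)}$ has the law of $(B_i/(T'B_m))_{i\in V}$, where the law of $B$ is reweighted by $B_m$ and $T'$ is an independent uniform variable. Reweighting does not affect the components other than $B_m$. For distinct $i,j,m$ we therefore have

$$
\Gamma^{(m)}_{ij}=\operatorname{Var}\log A_i^*+\operatorname{Var}\log A_j^* .
$$

Take $i=l$, $m=l'$ and any third index $j$. This shows that the variograms of $P_l$ and $P_{l'}$ are at distance at least

$$
s=|\operatorname{Var}_{\nu_1}\log A-\operatorname{Var}_{\nu_0}\log A|.
$$

An estimator with error below $s/2$ thus identifies $l$.

Draw $l$ uniformly from $V$. The mutual information $I$ between $l$ and the sample is at most $n\max_l\mathrm{KL}(P_l\|P_0)$. Since $X$ is a function of $(T,A)$, this is at most $nu_0\mathrm{KL}(\nu_1\|\nu_0)$. By Fano's inequality (Cover and Thomas, 2006, Section 2.10), any rule misidentifies $l$ with probability at least $1-(I+\log2)/\log d$. If

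$$
u_0\,\mathrm{KL}(\nu_1\|\nu_0)\le\eta/10, \tag{$*$}
$$

this probability is at least $0.9-\log2/\log3>1/4$.

It remains to choose $(\nu_0,\nu_1,u_0)$ so that $(*)$ holds, $s$ is large, and Assumption 1 is satisfied. Below, constants depend only on $\alpha$ and $\tau$, and $|J|\le3$.

### S3.2. Proof of part (i)

Let $\varepsilon=(\eta/3)^{\alpha/(2\alpha+1)}$ and $u_0=\varepsilon^{1/\alpha}$. Let $\log A$ be $N(0,1)$ under $\nu_0$ and $N(0,1+\varepsilon)$ under $\nu_1$. Then $s=\varepsilon$ and $\mathrm{KL}(\nu_1\|\nu_0)\le\varepsilon^2/4$, so $(*)$ holds. The vector $B$ is log-normal, so the limit is Hüsler–Reiss with $\Gamma_{ij}\in\{2,2+\varepsilon\}$. Condition (3.2) follows from

$$
\mathbb E(B_m-xB_i)_+\le x^{-\tau}\,\mathbb E(B_m^{1+\tau}B_i^{-\tau})\lesssim x^{-\tau}.
$$

We now check (3.1). Let $N=1+\alpha$ and $v\in(0,\infty)^J$, and let $m\in J$ satisfy $v_m=v_{\min}$. Differentiating the normal density in its variance gives $\int(1+a^{-N})\,|\nu_1-\nu_0|(da)\lesssim\varepsilon$.

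Write $H_J(v)=\int_0^1P_l(tA_J\le v\mid T=t)\,dt$. This integrand agrees with that of $H_J^*(v)$ for $t\le u_0$. For $t>u_0$, bound the indicator of $\{ta_J\le v\}$ by $(v_m/(ta_m))^N$. This gives

$$
|H_J(v)-H_J^*(v)|\lesssim\varepsilon\int_{u_0}^1\Big(\frac{v_m}t\Big)^Ndt+\int_1^\infty\Big(\frac{v_m}t\Big)^Ndt\lesssim(\varepsilon u_0^{-\alpha}+1)v_m^N=2v_m^N .
$$

In particular, $|H_i(v_i)-\gamma_iv_i|\lesssim v_i^N$.

Every $u\in(0,1)^J$ can be written as $u_i=H_i(v_i)$. If $v_m>1$, then $u_{\min}\ge1/2$ by (S11), and (3.1) is trivial. Suppose that $v_m\le1$, so that $v_m\le2u_{\min}$. By (S11) and (S12), it remains to show that $|R_J(u)-R_J(\gamma v)|\lesssim v_m^N$.

The partial derivatives of $R_J$ satisfy

$$
\partial_iR_J(w)\le\mathbb E\big[B_i\mathbf 1\{w_iB_i\le w_mB_m\}\big]\le(w_m/w_i)^N\,\mathbb E(B_i^{-\alpha}B_m^N)\lesssim(w_m/w_i)^N .
$$

Move from $u$ to $\gamma v$ one coordinate at a time. The $m$th coordinate stays below $Cv_m$. Since $\gamma_i\ge1$, the $i$th coordinate stays above $\min(v_i,1)/2$.

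- If $v_i\le1$, moving coordinate $i$ changes $R_J$ by at most $C(v_m/v_i)^Nv_i^N=Cv_m^N$.
- If $v_i>1$, the change is at most $C\int_{1/2}^\infty(v_m/w)^Ndw\lesssim v_m^N$.

This proves (3.1) with $\beta=0$ on $(0,1)^J$, and by continuity on $(0,1]^J$. ∎

### S3.3. Proof of part (ii)

Let $\varepsilon=\eta^{\rho_*}/16$, $x_0=\varepsilon^{-1/\tau}$ and $u_0=(\varepsilon x_0^{-1-\alpha})^{1/\alpha}$. Writing $\delta_a$ for a point mass, take

$$
\nu_0=(1-4\varepsilon)\delta_1+2\varepsilon\delta_{x_0}+2\varepsilon\delta_{ex_0},\qquad
\nu_1=(1-4\varepsilon)\delta_1+\varepsilon\delta_{x_0}+3\varepsilon\delta_{ex_0}.
$$

The divergence $\mathrm{KL}(\nu_1\|\nu_0)$ is at most the $\chi^2$ divergence, which equals $\varepsilon$. Since $u_0\varepsilon=\varepsilon^{1/\rho_*}\le\eta/16$, condition $(*)$ holds. With $y=\log x_0$, a direct calculation gives

$$
s=\varepsilon(2y+1)-\varepsilon^2(8y+5)\ge\varepsilon y\gtrsim\eta^{\rho_*}\log(1/\eta).
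$$

For (3.2), we may assume $x\ge2$. We have $\gamma_i\in[1/2,1]$ and $B_m\le2$. So $B_m>xB_i$ forces $A_i^*>x/2\ge1$. By (S12),

$$
1-R_{im}(x,1)\le8\varepsilon\,\mathbf 1\{x\le2ex_0\}\le8(2e)^\tau x^{-\tau}.
$$

For (3.1), let $v\in(0,1]^J$. Since $A^*\ge1$, values $t>1$ do not contribute to $H_J^*(v)$. The integrands of $H_J(v)$ and $H_J^*(v)$ differ by at most $\varepsilon$, and they differ only when $u_0<t\le v_{\max}/x_0$. Hence

$$
|H_J(v)-H_J^*(v)|\le\varepsilon\frac{v_{\max}}{x_0}\mathbf 1\{v_{\max}>x_0u_0\}\le\varepsilon\frac{v_{\max}}{x_0}\Big(\frac{v_{\max}}{x_0u_0}\Big)^\alpha=v_{\max}^{1+\alpha}.
$$

If $u_{\max}>1/2$, then (3.1) with $\beta=1+\alpha$ is trivial. Otherwise, (S11) provides $v\le2u\le1$ with $u_i=H_i(v_i)$. The Lipschitz property of $R_J$ then gives

$$
|G_J(u)-R_J(u)|\le|H_J(v)-H_J^*(v)|+\sum_{i\in J}|H_i(v_i)-\gamma_iv_i|\le4(2u_{\max})^{1+\alpha}.\qquad∎
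$$

## S4. Auxiliary results and proofs

### S4.1. Discussion of Assumption 1

ELV's Assumption 1 requires that, for distinct $i,j,m$ and all $q\in(0,1]$,

$$
|q^{-1}G_{ijm}(qx)-R_{ijm}(x)|\le Kq^\xi,\qquad x\in[0,1/q]^2\times[0,1].
$$

Case (E) implies this, because $(qx)_{\min}\le q$.

Conversely, order a triple so that $u_m=u_{\min}$ and take $q=u_m$. This gives (3.1) for triples. Taking $x=(1/q,1/q,1)$ gives

$$
1-R_{im}(1/q,1)\le1-R_{ijm}(1/q,1/q,1)\le Kq^\xi,
$$

which is (3.2). For a pair with $u_m\le u_i$, we have $G_{im}(u_i,u_m)=G_{ijm}(u_i,1,u_m)$ and

$$
0\le R_{im}(u_i,u_m)-R_{ijm}(u_i,1,u_m)\le u_m-R_{jm}(1,u_m)\le Ku_m^{1+\xi}.
$$

So case (E) holds with constant $2K$. This is the argument of ELV's Proposition S3.

### S4.2. Bernstein inequalities

Let $W_1,\dots,W_k$ be independent copies of $W$, where $\mathbb E|W|^\nu\le\frac12\nu!\,vH^{\nu-2}$ for all integers $\nu\ge2$. This holds in particular if $|W|\le H$ and $\mathbb EW^2\le v$. By Boucheron, Lugosi and Massart (2013, Theorem 2.10), with probability at least $1-2e^{-p}$,

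$$
\Big|\frac1k\sum_{t=1}^kW_t-\mathbb EW\Big|\le\sqrt{\frac{2vp}k}+\frac{Hp}k. \tag{S13}
$$

Now let $W_t$ be independent, centred, symmetric $d\times d$ matrices with $\|W_t\|_{\rm op}\le H$ and $\|\sum_t\mathbb EW_t^2\|_{\rm op}\le v$. By Tropp (2012, Theorem 1.4), with probability at least $1-2de^{-p}$,

$$
\Big\|\sum_tW_t\Big\|_{\rm op}\le\sqrt{2vp}+Hp. \tag{S14}
$$

### S4.3. Proof of Proposition 1

Let $q=k/n<1/2$ and $\varepsilon=q^\xi$. Let $\psi$ be the measure-preserving map of $(0,1)$ that exchanges $(q/4,q/2]$ with its translate by $1/2$ and fixes all other points. Take $T$ uniform and $U_i=T$ for $i\ne2$. Independently of $T$, let $U_2=\psi(T)$ with probability $\varepsilon$, and $U_2=T$ otherwise. Set $X=-U$. Then

$$
0\le u_{\min}-G_J(u)\le\varepsilon u_{\min}\mathbf 1\{u_{\min}>q/4\}\le4^\xi u_{\min}^{1+\xi}.
$$

So $R_J(u)=u_{\min}$ and $\Gamma^{(1)}=0$, and the distribution lies in $\mathcal P(\xi,0,\xi,4^\xi)$.

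With probability tending to one, every observation with $T_t\le q/2$ has $r_{t1}\le k$. Among these, consider two groups.

- There are $(1+o_{\mathbb P}(1))k/4$ observations with $T_t\le q/4$. They have $r_{t1}=r_{t2}$.
- Since $k\varepsilon\to\infty$, there are $(1+o_{\mathbb P}(1))k\varepsilon/4$ observations with $T_t\le q/2$ and $U_{t2}>1/2$. With probability tending to one, all of them have $r_{t2}\ge n/4$.

The empirical variance of $y_1,\dots,y_k$ equals $k^{-2}\sum_{t<t'}(y_t-y_{t'})^2$. Keeping only the pairs with one member in each group gives

$$
\hat\Gamma^{(1)}_{12}\ge(1+o_{\mathbb P}(1))\,\frac\varepsilon{16}\log^2\frac n{4k}.\qquad∎
$$

## References

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. *Electron. J. Stat.* **9**, 2751–2792.

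Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

Capel, A., Demangeot, M., Meyer, N. and Toulemonde, G. (2026). Inference for Hüsler–Reiss block models. arXiv:2609.26501.

Clémençon, S., Jalalzai, H., Lhaut, S., Sabourin, A. and Segers, J. (2023). Concentration bounds for the empirical angular measure with statistical learning applications. *Bernoulli* **29**, 2797–2827.

Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.

Drees, H. and Huang, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. *J. Multivariate Anal.* **64**, 25–47.

Engelke, S. and Hitz, A. S. (2020). Graphical models for extremes. *J. R. Stat. Soc. B* **82**, 871–932.

Engelke, S., Lalancette, M. and Volgushev, S. (2021). Learning extremal graphical structures in high dimensions. arXiv:2111.00840.

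Engelke, S. and Volgushev, S. (2022). Structure learning for extremal tree models. *J. R. Stat. Soc. B* **84**, 2055–2087.

Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* **56**, 607–617.

Goix, N., Sabourin, A. and Clémençon, S. (2015). Learning the dependence structure of rare events: a non-asymptotic study. *Proc. 28th Conference on Learning Theory*, 843–860.

Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* **12**, 1079–1084.

Hentschel, M., Röttger, F., Segers, J. and Engelke, S. (2026). Directional variograms for multivariate extremes. arXiv:2607.03290.

Hu, S. and Segers, J. (2026). Estimating the Hüsler–Reiss variogram matrix by clipped moments. arXiv:2607.19672.

Kaufmann, E. and Reiss, R.-D. (1992). On conditional distributions of nearest neighbors. *J. Multivariate Anal.* **42**, 67–76.

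Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* **4**, 191–231.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12**, 389–434.

Zhang, X., Blanchet, J., Marzouk, Y., Nguyen, V. A. and Wang, S. (2023). Wasserstein-based minimax estimation of dependence in multivariate regularly varying extremes. arXiv:2312.09862.
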